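\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cond}{cond}

\title{On the Sample Complexity of the Forster Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

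\begin{document}
\maketitle

\begin{abstract}
A Forster transform of a probability measure on $\R^d$ is a linear map after which the normalized vectors are isotropic. It is a basic preprocessing step in distribution-free learning, and it is the population object behind Tyler's M-estimator.
This paper determines, up to logarithmic factors, the number of samples needed to find such a map with relative spectral error $\eps$.
The known distribution-free bound is of order $d^4/\eps^2$, and nearly linear bounds were restricted to regular models such as elliptical distributions.
It is shown that $\widetilde{O}(d/\eps^2)$ samples suffice for every measure that has a Forster transform, with no dependence on conditioning or bit complexity, and that $\Omega(d\log d/\eps^2)$ samples are necessary.
The estimator solves a logarithmic number of penalized Tyler problems. Their solutions are stable in rank, and corrections of low rank are proved to generalize.
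In contrast, the sample size from which all approximate transforms of the sample generalize is $\widetilde{\Theta}(d^2/\eps^2)$ when $\eps\geq 8/d$.
As an application, $\widetilde{O}(d/\eps^2)$ samples from an arbitrary measure suffice to find a heavy subspace together with a Forster transform on it.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^d\setminus\{0\}$. For an invertible matrix $A$, let $u_A(x)=Ax/\|Ax\|$ and
\begin{equation*}
  M_\mu(A)=d\int u_A(x)\,u_A(x)^T\,d\mu(x).
\end{equation*}
This matrix has trace $d$. The matrix $A$ is called an \emph{$\eps$-Forster transform} of $\mu$ when
\begin{equation}\label{eq:forster}
  (1-\eps)I\preceq M_\mu(A)\preceq(1+\eps)I,
\end{equation}
and the image of $\mu$ by $u_A$ is then said to be in approximate radial isotropic position. The transform is \emph{exact} when $\eps=0$. The notion goes back to \citet{tyler}, \citet{barthe} and \citet{forster}. It requires no moment, and an exact transform exists as soon as hyperplanes have measure zero.

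When $\mu$ is only observed through independent samples, the usual approach is to solve \eqref{eq:forster} for the empirical measure $\hmu$ and to argue that the solution remains valid for $\mu$. For a \emph{fixed} matrix $A$, about $d\log d/\eps^2$ samples are enough to test \eqref{eq:forster}. However, $A$ has $d^2$ entries, it is fitted on the data, and its condition number can be arbitrarily large. The question studied here is the following.
\begin{quote}
\emph{How many samples are needed to find an $\eps$-Forster transform of $\mu$, when nothing is assumed beyond the existence of a transform?}
\end{quote}

\subsection{Applications}

Three settings motivate this question. They are revisited in Section \ref{sec:applications}.

\begin{description}
\item[Forster decompositions:] A measure that puts too much mass on a subspace has no Forster transform. Distribution-free algorithms therefore look for a subspace $V$ with $\mu(V)\gtrsim\dim V/d$ and for a transform of $\mu$ conditioned on $V$ \citep{hklm,dkt}. Both have to be learned from samples.
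\item[Margins:] Under \eqref{eq:forster}, every hyperplane through the origin leaves a mass of order $1/d$ at distance of order $d^{-1/2}$. This property drives algorithms for point location and for learning noisy halfspaces \citep{hklm,dkt,dtk}. It concerns the worst direction, which is the reason for measuring the error in spectral norm.
\item[Large point sets:] When $\mu$ is uniform on a finite set, the sample complexity is the number of random points that must be read in order to scale the whole set.
\end{description}

\subsection{Problem History and Related Works}

Most of the literature deals with the computation of a transform for a given finite set \citep{hardt,dtk,dadush,jlt}. The statistical guarantees known to the author come from two kinds of arguments.

\subsubsection{Uniform Convergence}

\citet[Section 2]{dkt} used the VC inequality to show that $O(d^2/\eta^2)$ samples estimate $\int\langle v,u_A(x)\rangle^2d\mu(x)$ within $\eta$, simultaneously for all $A$ and all unit vectors $v$. Their result also covers restrictions to subspaces. These integrals are of order $1/d$, so \eqref{eq:forster} calls for $\eta=\eps/d$ and for $O(d^4/\eps^2)$ samples. Relative deviation inequalities would save a factor of about $d$. They still pay for $d^2$ parameters in order to estimate a quantity of size $1/d$.

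\subsubsection{Concentration of Tyler's M-Estimator}

If $A$ is an exact transform of $\hmu$, then $(A^TA)^{-1}$ is Tyler's M-estimator of scatter. For elliptical distributions, \citet{franks} proved that it has relative spectral error $\eps$ with $O(d\log^2 d/\eps^2)$ samples, and \citet{lau} reduced this number to $O(d/\eps^2)$. Such an estimate provides an $O(\eps)$-Forster transform of $\mu$. Concentration results for other well-behaved distributions were obtained by \citet{romanov}.

These analyses show that the estimator is close to a deterministic matrix, which is false in general. Let $\mu$ be uniform on the four points $(1,\pm\eta)$ and $(\pm\eta,1)$. The identity is an exact transform of $\mu$. In a sample of odd size, more than half of the points lie near one axis, so the condition number of any exact transform of $\hmu$ tends to infinity as $\eta\to0$. A distribution-free argument must therefore control $M_\mu(A)$ without locating $A$.

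\subsection{Contributions}

This work answers the question up to logarithmic factors. The results are summarized below for a constant confidence level, with $\Lambda=\log(2d/\eps)$.
\begin{center}
\begin{tabular}{lll}
\toprule
Goal & Sufficient sample size & Lower bound\\ \midrule
Finding one transform of $\mu$ & $d\Lambda^7/\eps^2$ (Theorem \ref{thm:main}) & $d\log d/\eps^2$ (Proposition \ref{prop:lower})\\
Validity of all transforms of $\hmu$ & $d^2\Lambda^4/\eps^2$ (Corollary \ref{cor:plugin}) & $d^2/\eps^2$ (Proposition \ref{prop:plugin})\\
\bottomrule
\end{tabular}
\end{center}
Theorem \ref{thm:subspace} extends the first upper bound to every measure, by learning a heavy subspace as well. The second line shows that a nearly linear bound cannot follow from the accuracy of a transform on the sample alone. The transform has to be selected.

The estimator proceeds in about $\log_2d$ rounds. Each round corrects the current transform on a fresh batch, by decreasing Tyler's risk penalized with the nuclear norm of the matrix logarithm. The analysis rests on two facts. First, if the current transform is inaccurate in about $k$ directions, then the correction has rank at most $k$, although its norm is not controlled. Second, a correction of rank $k$ overfits in at most about $k/2$ directions. The number of inaccurate directions is thus halved at each round.

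Several ingredients are borrowed. The geometric reduction of an error over fresh batches is in the spirit of the golfing scheme of \citet{gross}. Penalties on the matrix logarithm were studied by \citet{tyleryi}, and the inner iteration is a reweighting algorithm of the kind analyzed by \citet{yityler}. The description of a correction by a few sample points is related to sample compression \citep{littlestone} and to sampling in matroids \citep{karger}. Other tools are credited where they are used.

Section \ref{sec:preliminaries} collects notation and known inequalities, and Section \ref{sec:estimator} defines the estimator. The results are stated in Section \ref{sec:main} and their supporting proofs are given in Section \ref{sec:proofs}. Section \ref{sec:applications} contains the applications. The lower bounds and two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:preliminaries}

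\subsection{Notation}

The letter $C$ denotes a universal constant that may change from line to line. The spectral, nuclear and Frobenius norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_F$, and $\cond(A)=\|A\|\|A^{-1}\|$. The letter $\Pi$ always denotes an orthogonal projection. Probability spaces are assumed complete, so that projections of Borel sets are events.

For a positive definite $\Sigma$ and a probability measure $\nu$, let
\begin{equation*}
  w_\Sigma(x)=\frac{1}{x^T\Sigma^{-1}x},\qquad
  \Phi_\nu(\Sigma)=d\int w_\Sigma(x)\,xx^T\,d\nu(x),\qquad
  M_\nu[\Sigma]=M_\nu(\Sigma^{-1/2}).
\end{equation*}
The map $\Phi_\nu$ is positively homogeneous and nondecreasing for the order $\preceq$. If $\Sigma=(A^TA)^{-1}$, then $M_\nu(A)=A\Phi_\nu(\Sigma)A^T$, and this matrix has the same eigenvalues as $M_\nu[\Sigma]$. In particular, $aI\preceq M_\nu(A)\preceq bI$ is equivalent to $a\Sigma\preceq\Phi_\nu(\Sigma)\preceq b\Sigma$. Note also that $u_{BA}=u_B\circ u_A$.

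For a symmetric matrix $R$, the sum of the positive eigenvalues is
\begin{equation}\label{eq:positive}
  \tr R_+=\max_\Pi\tr(\Pi R)=\max_{0\preceq Q\preceq I}\tr(QR).
\end{equation}
It is nondecreasing, subadditive and $1$-Lipschitz for the nuclear norm. The \emph{excess} of $R$ above the level $a\geq0$ is
\begin{equation*}
  e_a(R)=\sum_{j=1}^d(|\lambda_j(R)|-a)_+=\tr(R-aI)_++\tr(-R-aI)_+.
\end{equation*}
It satisfies
\begin{equation}\label{eq:excess}
  e_{a+b}(R+R')\leq e_a(R)+e_b(R'),\qquad |\tr(\Pi R)|\leq a\tr\Pi+e_a(R),\qquad \|R\|\leq a+e_a(R).
\end{equation}

\subsection{General Facts}

\paragraph{Sums of random matrices.} Let $Y_i$ be independent, bounded, symmetric random matrices. Lieb's theorem implies \citep[Lemma 3.4]{tropp} that
\begin{equation}\label{eq:lieb}
  \E\tr\exp\Big(\sum_iY_i\Big)\leq\tr\exp\Big(\sum_i\log\E e^{Y_i}\Big).
\end{equation}
If moreover the $Y_i$ have size $d$, $0\preceq Y_i\preceq LI$ and $\|\sum_i\E Y_i\|\leq b$, then the matrix Bernstein inequality \citep[Theorem 1.4]{tropp} gives
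\begin{equation}\label{eq:bernstein}
  \P\Big(\Big\|\sum_i(Y_i-\E Y_i)\Big\|\geq t\Big)\leq2d\exp\Big(-\frac{t^2}{2L(b+t/3)}\Big).
\end{equation}
Fix $A$ and $\sigma\in(0,1]$, and let $\hmu$ be built from $n\geq20d\sigma^{-2}\log(2d/\delta)$ samples. Apply \eqref{eq:bernstein} to the summands of $M_{\hmu}(A)$ conjugated by $(M_\mu(A)+I)^{-1/2}$, with $L=d/n$, $b=1$ and $t=\sigma/3$. With probability at least $1-\delta$,
\begin{equation}\label{eq:fixed}
  \big|\tr\Pi\big(M_{\hmu}(A)-M_\mu(A)\big)\big|\leq\frac\sigma3\tr\Pi\big(M_\mu(A)+I\big)\quad\text{for all }\Pi.
\end{equation}

\paragraph{Sign patterns.} For $p\geq q\geq2$, a family of $p$ real polynomials of degree at most $D$ in $q$ variables takes at most $(50Dp/q)^q$ sign patterns in $\{-1,0,1\}^p$ \citep[Theorem 6.2.1]{matousek}.

\paragraph{Gram matrices.} Let $Y,Z\in\R^{d\times N}$, $G=Y^TY$ and $H=Z^TZ$. The minimum over orthogonal matrices $O$ satisfies
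\begin{equation}\label{eq:gram}
  \min_O\|Y-OZ\|_F^2=\tr G+\tr H-2\|G^{1/2}H^{1/2}\|_1\leq\|G^{1/2}-H^{1/2}\|_F^2\leq\|G-H\|_1.
\end{equation}
The equality follows from the polar decomposition. The last inequality is due to \citet{powers}.

\section{Assumption and Estimator}\label{sec:estimator}

\subsection{Existence of a Transform}

A single assumption is made, and it only states that the problem has a solution.

\begin{assumption}\label{ass:existence}
The measure $\mu$ has an $\alpha$-Forster transform $A_*$, for a known $\alpha\in[0,1/4]$.
\end{assumption}

It holds with $\alpha=0$ whenever
\begin{equation}\label{eq:stable}
  \mu(W)<\frac{\dim W}{d}\quad\text{for every subspace }\{0\}\neq W\neq\R^d,
\end{equation}
see \citet{kent} and \citet{dumbgen}. It holds for every $\alpha>0$ when the inequalities in \eqref{eq:stable} are only assumed in the weak sense, by Lemma \ref{lem:existence} below. The sample size will not depend on $A_*$.

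\subsection{A Penalized Empirical Risk}

Let $x_1,\dots,x_n$ be unit vectors with empirical measure $\hnu$. Let $\sigma$ and $\tau$ satisfy
\begin{equation}\label{eq:range}
  0<6\sigma\leq\tau\leq\tfrac12-2\sigma.
\end{equation}
The risk under consideration is
\begin{equation*}
  \JJ(\Sigma)=\frac dn\sum_{i=1}^n\log\big(x_i^T\Sigma^{-1}x_i\big)+\log\det\Sigma+\tau\|\log\Sigma\|_1.
\end{equation*}
For $\lambda>0$, let $h_\tau(\lambda)$ be the median of the numbers $\lambda/(1+\tau)$, $1$ and $\lambda/(1-\tau)$. It acts on positive definite matrices through their eigenvalues. The risk is decreased by the iteration
\begin{equation}\label{eq:iteration}
  \Sigma_0=I,\qquad\Sigma_{j+1}=h_\tau\big(\Phi_{\hnu}(\Sigma_j)\big),
\end{equation}
which is Tyler's iteration followed by a thresholding step. It is stopped at the first $j$ such that
\begin{equation}\label{eq:stop}
  \big|w_{\Sigma_{j+1}}(x_i)/w_{\Sigma_j}(x_i)-1\big|\leq\sigma\quad\text{for all }i.
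\end{equation}
The matrix $\Sigma_{j+1}$ is then called the \emph{$(\tau,\sigma)$-correction} of the sample. The next lemma, proved in Section \ref{sec:proof_termination}, ensures that it is well defined.

\begin{lemma}\label{lem:termination}
Assume that $\|M_{\hnu}[\Sigma_*]-I\|\leq\tau-\sigma$ for some $\Sigma_*\succ0$, and let $\kappa=\cond(\Sigma_*)$. Then the iterates \eqref{eq:iteration} are positive definite and the iteration stops after at most $1+4n\sigma^{-2}\log(2\kappa^2/\sigma^2)$ steps. Its output $\Sigma$ satisfies $\cond(\Sigma^{-1/2}\Sigma_*\Sigma^{-1/2})\leq2\kappa/\sigma^2$.
\end{lemma}

\subsection{The Estimator}\label{sec:rounds}

Given $\eps\in(0,1/4]$ and a batch size $n$, set
\begin{equation*}
  T=\lfloor\log_2d\rfloor+1,\qquad\sigma=\frac{\eps}{11T},\qquad\tau_t=\alpha+(10t-3)\sigma.
\end{equation*}
Start from $A_0=I$. For $t=1,\dots,T$:
\begin{enumerate}
\item draw $n$ new samples $X_i\sim\mu$ and let $x_i=u_{A_{t-1}}(X_i)$;
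\item compute the $(\tau_t,\sigma)$-correction $\Sigma$ of $x_1,\dots,x_n$;
\item set $A_t=\Sigma^{-1/2}A_{t-1}$.
\end{enumerate}
The estimator is $A_T$. Condition \eqref{eq:range} holds in every round. A run in which a correction is undefined counts as a failure.

\section{Main Results}\label{sec:main}

The statistical part of the analysis concerns the following class of matrices.

\begin{definition}
Let $k\in[1,d]$. A matrix $\Sigma\succ0$ is \emph{$k$-admissible} for the unit vectors $x_1,\dots,x_n$ if
\begin{enumerate}
\item[(i)] $\rank(\Sigma-I)\leq k$;
\item[(ii)] $\frac12I\preceq M_{\hnu}[\Sigma]\preceq2I$;
\item[(iii)] $w_\Sigma(x_i)\in[\frac12,2]$ for all but at most $4kn/d$ indices $i$.
\end{enumerate}
\end{definition}

For $k=d$, conditions (i) and (iii) are void.

\begin{theorem}\label{thm:generalization}
Let $\nu$ be a probability measure on the unit sphere, $k\in[1,d]$, $\sigma\in(0,1/10]$ and $\delta\in(0,1/2]$. Let $\hnu$ be the empirical measure of $n\geq Cd\sigma^{-2}\log(1/\sigma)\log(2d)$ independent samples of $\nu$. With probability at least $1-\delta$, every $k$-admissible $\Sigma$ satisfies
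\begin{equation}\label{eq:generalization}
  e_\sigma\big(M_\nu[\Sigma]-M_{\hnu}[\Sigma]\big)\leq\frac{Cd\log^2(1/\sigma)}{n\sigma}\Big(k\log(2d)\log n+\log\frac1\delta\Big).
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:proof_generalization}. A perturbation of rank $k$ has about $kd$ parameters, yet the complexity term in \eqref{eq:generalization} is only $k$ up to logarithms. The reason is that an admissible matrix is determined, up to a constant factor, by the weights of about $k\log d$ sample points.

\subsection{The Corrections are Stable in Rank}

The penalty lets the correction move in an eigenspace only if an error of about $\tau$ per dimension remains there after the move. The move itself can only reduce this error. Hence the error was already present before the move, and this bounds the dimension of the eigenspace. A similar monotonicity is used by \citet{hamilton}.

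\begin{lemma}\label{lem:stability}
The $(\tau,\sigma)$-correction $\Sigma$ satisfies $\|M_{\hnu}[\Sigma]-I\|\leq\tau+2\sigma$. In particular, it is $d$-admissible. It is $k$-admissible if
\begin{equation}\label{eq:hyp_stability}
  \big|\tr\Pi\big(M_{\hnu}(I)-I\big)\big|\leq(\tau-6\sigma)\tr\Pi+2\sigma k\quad\text{for all }\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma=h_\tau(\Phi_{\hnu}(\Sigma_j))$ and $D=\Sigma^{-1/2}\Phi_{\hnu}(\Sigma_j)\Sigma^{-1/2}$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $\Sigma$ on $(1,\infty)$ and $(0,1)$, with ranks $k_+$ and $k_-$. The eigenvalues of $D$ have the form $\lambda/h_\tau(\lambda)$. Thus $\|D-I\|\leq\tau$ and $D\Pi_\pm=(1\pm\tau)\Pi_\pm$. The rule \eqref{eq:stop} gives $(1-\sigma)D\preceq M_{\hnu}[\Sigma]\preceq(1+\sigma)D$, so that $\|M_{\hnu}[\Sigma]-D\|\leq2\sigma$. This proves the first claim and condition (ii).

Let $u_i=u_{\Sigma^{-1/2}}(x_i)$. The matrix $\Sigma^{-1/2}$ shortens the component $\Pi_+x_i$ and does not shorten the orthogonal component. Therefore $\|\Pi_+u_i\|\leq\|\Pi_+x_i\|$, and in the same way $\|\Pi_-u_i\|\geq\|\Pi_-x_i\|$. It follows that
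\begin{equation*}
  (\tau-2\sigma)k_\pm\leq\pm\tr\Pi_\pm\big(M_{\hnu}[\Sigma]-I\big)\leq\pm\tr\Pi_\pm\big(M_{\hnu}(I)-I\big)\leq(\tau-6\sigma)k_\pm+2\sigma k.
\end{equation*}
Hence $k_\pm\leq k/2$, which gives (i).

If $w_\Sigma(x_i)>2$, then $\|\Pi_+x_i\|^2\geq1/2$, because $x_i^T\Sigma^{-1}x_i\geq1-\|\Pi_+x_i\|^2$. By \eqref{eq:hyp_stability}, $\tr\Pi_+M_{\hnu}(I)\leq\frac34k+2\sigma k\leq k$, so there are at most $2kn/d$ such indices. If $w_\Sigma(x_i)<1/2$, then $\|\Pi_-u_i\|^2\geq1/2$, because $1-\|\Pi_-u_i\|^2\leq w_\Sigma(x_i)$. Since $\tr\Pi_-M_{\hnu}[\Sigma]\leq2k_-\leq k$, there are again at most $2kn/d$ such indices. This gives (iii).
\end{proof}

\subsection{Sample Complexity}

Theorem \ref{thm:generalization} and Lemma \ref{lem:stability} combine into the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:existence} holds. Let $\eps\in(0,1/4]$, $\delta\in(0,1/2]$, $\Lambda=\log(2d/\eps)$ and
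\begin{equation}\label{eq:batch}
  n=\Big\lceil C\,\frac{d\Lambda^4}{\eps^2}\Big(\Lambda^2+\log\frac1\delta\Big)\Big\rceil.
\end{equation}
With probability at least $1-\delta$, the estimator $A_T$ is an $(\alpha+\eps)$-Forster transform of $\mu$. It uses
\begin{equation}\label{eq:total}
  Tn=O\Big(\frac{d\Lambda^5}{\eps^2}\Big(\Lambda^2+\log\frac1\delta\Big)\Big)
\end{equation}
samples. On the same event, the number of arithmetic operations and spectral decompositions is polynomial in $d$, $1/\eps$, $\log(1/\delta)$ and $\log\cond(A_*)$.
\end{theorem}

\begin{proof}
Let $k_t=2^{1-t}d$ and $a_t=\alpha+10t\sigma$. Note that $k_T\geq1>k_{T+1}$. It is shown by induction that, with probability at least $1-t\delta/T$, the first $t$ corrections are defined and
\begin{equation}\label{eq:invariant}
  e_{a_t}\big(M_\mu(A_t)-I\big)\leq\sigma k_{t+1}.
\end{equation}
Condition on the rounds before $t$, and let $\nu$ be the image of $\mu$ by $u_{A_{t-1}}$. Since $T\leq C\Lambda$ and $\log(1/\sigma)\leq C\Lambda$, the choice \eqref{eq:batch} ensures that
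\begin{equation*}
  n\geq C'\,\frac{d\log^2(1/\sigma)}{\sigma^2}\Big(\log(2d)\log n+\log\frac{3T}{\delta}\Big),
\end{equation*}
where $C'$ is as large as needed. Each of the following three events thus fails with probability at most $\delta/(3T)$: the bound \eqref{eq:fixed} for $A_*$, the bound \eqref{eq:fixed} for $A_{t-1}$, and, by Theorem \ref{thm:generalization},
\begin{equation}\label{eq:half}
  e_\sigma\big(M_\nu[\Sigma]-M_{\hnu}[\Sigma]\big)\leq\sigma k_t/2\quad\text{for every $k_t$-admissible }\Sigma.
\end{equation}
Assume that all three hold.

The first event gives $\|M_{\hnu}[\Sigma_*]-I\|\leq\alpha+\sigma\leq\tau_t-\sigma$ for $\Sigma_*=A_{t-1}(A_*^TA_*)^{-1}A_{t-1}^T$. The correction $\Sigma$ is therefore defined, by Lemma \ref{lem:termination}.

It is also $k_t$-admissible. For $t=1$ this is the first part of Lemma \ref{lem:stability}. For $t\geq2$, the induction hypothesis and \eqref{eq:excess} give $|\tr\Pi(M_\mu(A_{t-1})-I)|\leq a_{t-1}\tr\Pi+\sigma k_t$. With the second event,
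\begin{equation*}
  \big|\tr\Pi\big(M_{\hnu}(I)-I\big)\big|\leq a_{t-1}\tr\Pi+\sigma k_t+\frac\sigma3(3\tr\Pi+\sigma k_t)\leq(\tau_t-6\sigma)\tr\Pi+2\sigma k_t,
\end{equation*}
so that Lemma \ref{lem:stability} applies.

Finally, $M_\mu(A_t)=M_\nu[\Sigma]$ and $a_t=\tau_t+3\sigma$. Hence
\begin{equation*}
  e_{a_t}\big(M_\mu(A_t)-I\big)\leq e_{\tau_t+2\sigma}\big(M_{\hnu}[\Sigma]-I\big)+e_\sigma\big(M_\nu[\Sigma]-M_{\hnu}[\Sigma]\big)\leq0+\sigma k_t/2,
\end{equation*}
by Lemma \ref{lem:stability} and \eqref{eq:half}. This is \eqref{eq:invariant}. For $t=T$, it gives $\|M_\mu(A_T)-I\|\leq a_T+\sigma\leq\alpha+\eps$.

By Lemma \ref{lem:termination}, the matrix $\Sigma_*$ of round $t$ has condition number at most $\cond(A_*)^2(2/\sigma^2)^{t-1}$. The same lemma then bounds the number of steps \eqref{eq:iteration}. Each step takes $O(nd^2)$ operations and one spectral decomposition.
\end{proof}

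Taking $k=d$ in Theorem \ref{thm:generalization} improves the guarantee for all empirical transforms, including Tyler's estimator. No assumption on $\mu$ is needed.

\begin{corollary}\label{cor:plugin}
Let $\eps\in(0,1/4]$, $\delta\in(0,1/2]$ and $n\geq Cd\Lambda^2\eps^{-2}(d\Lambda^2+\log(1/\delta))$. With probability at least $1-\delta$, every $\eps$-Forster transform of $\hmu$ is a $2\eps$-Forster transform of $\mu$.
\end{corollary}

\begin{proof}
The samples can be normalized. If $A$ is an $\eps$-Forster transform of $\hmu$, then $\Sigma=(A^TA)^{-1}$ is $d$-admissible. With $\sigma=\eps/3$, the right-hand side of \eqref{eq:generalization} is at most $\sigma$. Thus $\|M_\mu[\Sigma]-M_{\hmu}[\Sigma]\|\leq2\sigma\leq\eps$.
\end{proof}

\subsection{Optimality of the Rates}

Both rates are optimal up to logarithmic factors. The two propositions below are proved in Appendix \ref{app:lower}.

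\begin{proposition}\label{prop:lower}
Let $d\geq8$ and $\eps\in(0,1/16]$. Suppose that an estimator uses $n$ samples and returns an $\eps$-Forster transform with probability at least $2/3$, for every $\mu$ that has an exact transform. Then $n\geq d\log\lfloor d/2\rfloor/(216\eps^2)$.
\end{proposition}

In particular, the rate $d/\eps^2$ of the elliptical case \citep{lau} does not extend to all measures. At least one logarithm is necessary.

\begin{proposition}\label{prop:plugin}
For every sufficiently large odd $d$, there is a measure $\mu$ with an exact transform such that the following holds. Let $8/d\leq\eps\leq1/64$ and $n=\lfloor(d/(64\eps))^2\rfloor$. With probability at least $1/2$, some $\eps$-Forster transform of $\hmu$ is not a $2\eps$-Forster transform of $\mu$.
\end{proposition}

\section{Proof of the Main Results}\label{sec:proofs}

It remains to prove Theorem \ref{thm:generalization} and Lemma \ref{lem:termination}. Throughout, the $\xi_i$ are independent uniform signs.

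\subsection{A Concentration Result for the Excess}

The following lemma controls all the eigenvalues above a threshold at once. Exterior powers were used for sums of eigenvalues of random matrices by \citet{huang}.

\begin{lemma}\label{lem:exterior}
Let $z_1,\dots,z_N$ be unit vectors of $\R^d$, let $|b_i|\leq\rho$ and let $\beta>0$. With $\theta=2\beta/\rho^2$ and $s=\log(2d)/\theta$,
\begin{equation*}
  \E\exp\bigg(\theta\tr\Big(\sum_{i=1}^N(\xi_ib_i-\beta)z_iz_i^T-sI\Big)_+\bigg)\leq2.
\end{equation*}
\end{lemma}

\begin{proof}
For a symmetric matrix $R$, let $R^\wedge$ act on the exterior algebra of $\R^d$ by
\begin{equation*}
  R^\wedge(v_1\wedge\dots\wedge v_p)=\sum_{j=1}^pv_1\wedge\dots\wedge Rv_j\wedge\dots\wedge v_p.
\end{equation*}
The map $R\mapsto R^\wedge$ is linear. The operator $R^\wedge$ is symmetric, and its eigenvalues are the $2^d$ subset sums of the eigenvalues of $R$. Consequently $P_i=(z_iz_i^T)^\wedge$ is an orthogonal projection, and
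\begin{equation*}
  \exp(\tr R_+)\leq\prod_{j=1}^d\big(1+e^{\lambda_j(R)}\big)=\tr\exp(R^\wedge).
\end{equation*}
Let $Y_i=\theta(\xi_ib_i-\beta)P_i$. Since $\E e^{\theta(\xi_ib_i-\beta)}\leq e^{\theta^2\rho^2/2-\theta\beta}=1$, one has $\E e^{Y_i}\preceq I$. Apply \eqref{eq:lieb} to the $Y_i$ and to the deterministic summand $-\theta sI^\wedge$. By monotonicity of the trace exponential, the expectation in the statement is at most $\tr\exp(-\theta sI^\wedge)=(1+\frac1{2d})^d\leq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generalization}}\label{sec:proof_generalization}

The proof has four steps. The admissible matrices are first placed in a class that depends only on a small part of the sample. The rest of the sample is then symmetrized. The class is finally covered at a coarse scale, where its unboundedness is handled, and at fine scales.

\paragraph{Step 1: reduction to a class defined by a subsample.}
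Let $m=70d\log(8d)$ and $q=\lceil16km/d\rceil$. The condition on $n$ ensures that $n\geq24m/\sigma$. Moreover $2\leq q\leq n$ and $k\leq q\leq Ck\log(2d)$.

Let $S\subseteq\{1,\dots,n\}$ contain each index with probability $m/n$, independently of the other indices and of the sample. For $E\subseteq S$, let
\begin{equation*}
  B_E=\frac dm\sum_{i\in S\setminus E}x_ix_i^T,
\end{equation*}
and let $\widetilde B_E$ be obtained from $B_E$ by replacing every eigenvalue in $[1/8,8]$ with $1$. For $t\in\R^E$, set $\Gamma_E(t)=\widetilde B_E+\sum_{i\in E}t_ix_ix_i^T$. Let $\Cc$ be the set of matrices $\Sigma\succ0$ for which some $\Gamma=\Gamma_E(t)$ with $|E|\leq q$ satisfies
\begin{equation}\label{eq:class}
  \tfrac1{64}\Sigma\preceq\Gamma\preceq64\Sigma,\qquad\rank(\Gamma-\Sigma)\leq6q.
\end{equation}
The class $\Cc$ depends only on $(x_i)_{i\in S}$.

Fix the sample and a $k$-admissible $\Sigma$. Let $u_i=u_{\Sigma^{-1/2}}(x_i)$,
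\begin{equation*}
  Y=\frac dm\sum_{i\in S}u_iu_i^T,\qquad E=\big\{i\in S: w_\Sigma(x_i)\notin[\tfrac12,2]\big\}.
\end{equation*}
The expectation of $Y$ over $S$ is $M_{\hnu}[\Sigma]$. By \eqref{eq:bernstein} with $L=d/m$, $b=2$ and $t=1/4$, one has $\frac14I\preceq Y\preceq3I$ with probability at least $3/4$. By (iii) and Markov's inequality, $|E|\leq q$ with probability at least $3/4$. Assume that both events hold.

Then $\Sigma\in\Cc$. Indeed, with $t_i=\frac dmw_\Sigma(x_i)$, the bounds on $Y$ give
\begin{equation*}
  \tfrac18\Sigma\preceq B_E+\sum_{i\in E}t_ix_ix_i^T\preceq8\Sigma.
\end{equation*}
Since $\frac18B_E\preceq\widetilde B_E\preceq8B_E$, the first part of \eqref{eq:class} follows. The vectors $v$ with $\Sigma v=v$ and $v\perp x_i$ for all $i\in E$ form a subspace of codimension at most $k+q$, on which $\frac18\|v\|^2\leq v^TB_Ev\leq8\|v\|^2$. By the min-max principle, at most $2(k+q)$ eigenvalues of $B_E$ lie outside $[1/8,8]$. Hence $\rank(\widetilde B_E-I)\leq2(k+q)$, and $\rank(\Gamma_E(t)-\Sigma)\leq3(k+q)\leq6q$.

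Taking the trace of $Y$ shows that $|S|\leq3m$. Let $\tnu$ be the empirical measure of the $N=n-|S|\geq n/2$ other points. The identity $M_{\hnu}[\Sigma]=\frac NnM_{\tnu}[\Sigma]+\frac mnY$ gives
\begin{equation*}
  M_{\tnu}[\Sigma]\preceq4I,\qquad\|M_{\hnu}[\Sigma]-M_{\tnu}[\Sigma]\|\leq12m/n\leq\sigma/2.
\end{equation*}
In particular $e_\sigma(M_\nu[\Sigma]-M_{\hnu}[\Sigma])\leq e_{\sigma/2}(M_\nu[\Sigma]-M_{\tnu}[\Sigma])$.

If a sample has a $k$-admissible matrix that violates \eqref{eq:generalization}, all of this applies to that matrix with probability at least $1/2$ over $S$. It is therefore enough to prove the following claim.
\begin{quote}
\emph{Condition on $S$, with $|S|\leq3m$, and on $(x_i)_{i\in S}$. With probability at least $1-\delta/2$, the quantity $e_{\sigma/2}(M_\nu[\Sigma]-M_{\tnu}[\Sigma])$ is bounded by the right-hand side of \eqref{eq:generalization} for every $\Sigma\in\Cc$ such that $M_{\tnu}[\Sigma]\preceq4I$.}
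\end{quote}
Under this conditioning $\Cc$ is fixed. The other points, renamed $x_1,\dots,x_N$, are independent with law $\nu$.

\paragraph{Step 2: symmetrization.}
This step follows the offset method of \citet{liang}. Let $\gamma=\sigma/64$, and let $s>0$ be a number chosen in Step 4. For $\Sigma\in\Cc$ and a projection $\Pi$, write $g(x)=\|\Pi u_{\Sigma^{-1/2}}(x)\|^2$ and $\nu g=\int g\,d\nu$. Define
\begin{equation*}
  Z_\pm=\sup_{\Sigma\in\Cc,\,\Pi}\bigg\{\sum_{i=1}^N\Big[\pm\big(\nu g-g(x_i)\big)-\gamma\big(\nu g+g(x_i)\big)\Big]-2s\tr\Pi\bigg\}
\end{equation*}
and, with $u_i=u_{\Sigma^{-1/2}}(x_i)$,
\begin{equation*}
  U=\sup_{\Sigma\in\Cc,\,\Pi}\bigg\{\sum_{i=1}^N(\xi_i-\gamma)g(x_i)-s\tr\Pi\bigg\}=\sup_{\Sigma\in\Cc}\tr\Big(\sum_{i=1}^N(\xi_i-\gamma)u_iu_i^T-sI\Big)_+.
\end{equation*}
By Jensen's inequality, replacing $\nu g$ with $g(x_i')$ for an independent copy $(x_i')$ can only increase the exponential moments of $Z_\pm$. After exchanging $x_i$ and $x_i'$ at random, the supremum is at most a sum of two variables distributed as $U$. Hence
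\begin{equation}\label{eq:symmetrization}
  \E e^{\theta Z_\pm}\leq\E e^{2\theta U}\quad\text{for all }\theta>0.
\end{equation}
In Steps 3 and 4 the points $x_1,\dots,x_N$ are fixed and only the signs are random.

\paragraph{Step 3: covering at the coarse scale.}
For $\Gamma=\Gamma_E(t)\succ0$, let $y_i=u_{\Gamma^{-1/2}}(x_i)$. Then
\begin{equation*}
  \langle y_i,y_j\rangle=\frac{a_{ij}}{\sqrt{a_{ii}a_{jj}}},\qquad a_{ij}=x_i^T\operatorname{adj}(\Gamma_E(t))\,x_j,
\end{equation*}
where $\operatorname{adj}$ is the adjugate. Each $a_{ij}$ is a polynomial in $t$ of degree less than $d$. Let $L=2^{18}N^3$. The signs of the polynomials $a_{ij}$ and $L^2a_{ij}^2-l^2a_{ii}a_{jj}$, for $l=0,\dots,L$, determine every $\langle y_i,y_j\rangle$ within $1/L$. There are at most $(n+1)^q$ sets $E$, and at most $n^{Cq}$ sign patterns for each of them. Pick one configuration $(y_i)$ for each set $E$ and each pattern that is attained by a positive definite $\Gamma_E(t)$. This gives a family $\Zc$ of at most $n^{Cq}$ configurations of unit vectors.

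Let $\Sigma\in\Cc$, and let $\Gamma$ be as in \eqref{eq:class}. Some $z=(z_i)\in\Zc$ has a Gram matrix within $N^2/L$ of that of $(y_i)$ in nuclear norm. By \eqref{eq:gram}, there is an orthogonal matrix $O$ with
\begin{equation*}
  \sum_{i=1}^N\|y_i-Oz_i\|\leq\sqrt{N^3/L}=2^{-9}.
\end{equation*}
Let $K=\Sigma^{-1/2}\Gamma^{1/2}O$. By \eqref{eq:class},
\begin{equation}\label{eq:K}
  \tfrac1{64}I\preceq K^TK\preceq64I,\qquad\rank(K^TK-I)\leq6q.
\end{equation}
Now $u_i=u_K(O^Ty_i)$, and $u_K$ is $128$-Lipschitz on the unit sphere. Also $\|uu^T-vv^T\|_1\leq2\|u-v\|$ for unit vectors. Replacing each $u_i$ with $u_K(z_i)$ therefore changes $\sum_i(\xi_i-\gamma)u_iu_i^T$ by at most $2\cdot2\cdot128\cdot2^{-9}=1$ in nuclear norm. The new sum equals $KRK^T$, where
\begin{equation*}
  R=\sum_{i=1}^N(\xi_i-\gamma)r_iz_iz_i^T,\qquad r_i=\|Kz_i\|^{-2}\in[\tfrac1{64},64].
\end{equation*}
For every $\Pi$, the matrix $Q=K^T\Pi K/64$ satisfies $0\preceq Q\preceq I$ and $\tr Q\leq\tr\Pi$. Thus \eqref{eq:positive} gives $\tr(KRK^T-sI)_+\leq64\tr(R-\frac s{64}I)_+$. Let $\Rc(z)$ be the set of vectors $r$ obtained from matrices $K$ that satisfy \eqref{eq:K}. It has been shown that
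\begin{equation}\label{eq:coarse}
  U\leq1+64\max_{z\in\Zc}\sup_{r\in\Rc(z)}\tr\Big(\sum_{i=1}^N\Big(\xi_ir_i-\frac\gamma{64}\Big)z_iz_i^T-\frac s{64}I\Big)_+.
\end{equation}

\paragraph{Step 4: chaining at the fine scales.}
For every $\rho>0$, the set $\Rc(z)$ has a $\rho$-net for the norm $\|\cdot\|_\infty$ with at most $n^{Cq/\rho^2}$ elements. This follows from the mistake-bound argument of \citet{zhang}. The matrix $\Delta=K^TK-I$ satisfies $\|\Delta\|_F^2\leq Cq$. Let $\eta=\rho/64^2$ and start from $\Delta'=0$. As long as $|z_i^T(\Delta-\Delta')z_i|>\eta$ for some $i$, add $\pm\eta z_iz_i^T$ to $\Delta'$, with the sign of this difference. Each addition decreases $\|\Delta-\Delta'\|_F^2$ by at least $\eta^2$. The process thus ends at one of at most $(2N+1)^{Cq/\eta^2}$ matrices. It remains to clip $1+z_i^T\Delta'z_i$ to $[1/64,64]$ and to invert it, which is a $64^2$-Lipschitz operation.

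Let $\rho_l=2^{6-l}$, and let $\ell$ be the smallest integer with $\rho_\ell\leq\gamma/128$. Then $\ell\leq C\log(1/\sigma)$. Set
\begin{equation*}
  \beta=\frac{\gamma}{128\ell},\qquad\theta_l=\frac{2\beta}{9\rho_l^2}=4^{l-1}\theta_1,\qquad s_l=\frac{\log(2d)}{\theta_l},\qquad s=64\sum_{l=1}^\ell s_l\leq\frac{C\ell\log(2d)}{\sigma}.
\end{equation*}
For $r\in\Rc(z)$, let $r^{0}=0$ and, for $l\geq1$, let $r^l$ be a point of the $\rho_l$-net within $\rho_l$ of $r$. The increment $b^l=r^l-r^{l-1}$ satisfies $\|b^l\|_\infty\leq3\rho_l$, and the pair $(z,b^l)$ takes at most $n^{C4^lq}$ values. Since $\|r-r^\ell\|_\infty\leq\gamma/128$,
\begin{equation*}
  \sum_{i=1}^N\Big(\xi_ir_i-\frac\gamma{64}\Big)z_iz_i^T\preceq\sum_{l=1}^\ell\sum_{i=1}^N(\xi_ib_i^l-\beta)z_iz_i^T.
\end{equation*}
With \eqref{eq:coarse}, this gives $U\leq1+64\sum_{l=1}^\ell U_l$, where
\begin{equation*}
  U_l=\max_{(z,b^l)}\tr\Big(\sum_{i=1}^N(\xi_ib_i^l-\beta)z_iz_i^T-s_lI\Big)_+.
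\end{equation*}
Lemma \ref{lem:exterior} shows that $\E e^{\theta_lU_l}\leq n^{C4^lq}$. By Jensen's inequality, $\E e^{\theta_1U_l}\leq n^{Cq}$ for every $l$. Let $\theta=\theta_1/(128\ell)$, so that $\sigma/(C\ell^2)\leq\theta\leq1$. By convexity of the exponential,
\begin{equation}\label{eq:laplace}
  \E e^{2\theta U}\leq\frac{e^{2\theta}}{\ell}\sum_{l=1}^\ell\E e^{\theta_1U_l}\leq n^{Cq}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:symmetrization}, \eqref{eq:laplace} and Markov's inequality, with probability at least $1-\delta/2$ both $Z_+$ and $Z_-$ are at most $\zeta=\theta^{-1}(Cq\log n+\log(4/\delta))$. On this event, let $\Sigma\in\Cc$ with $M_{\tnu}[\Sigma]\preceq4I$, and let $G=M_\nu[\Sigma]-M_{\tnu}[\Sigma]$. Multiplying the definition of $Z_\pm$ by $d/N$ gives, for every $\Pi$,
\begin{equation*}
  |\tr\Pi G|\leq\gamma\big(8\tr\Pi+|\tr\Pi G|\big)+\frac{2sd}{N}\tr\Pi+\frac{\zeta d}{N}.
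\end{equation*}
The condition on $n$ ensures that $4sd/N\leq\sigma/4$. As $\gamma=\sigma/64\leq1/2$, it follows that $|\tr\Pi G|\leq\frac\sigma2\tr\Pi+2\zeta d/N$. Therefore $e_{\sigma/2}(G)\leq8\zeta d/n$. Since $q\leq Ck\log(2d)$, this proves the claim of Step 1 and the theorem. \qed

\subsection{Proof of Lemma \ref{lem:termination}}\label{sec:proof_termination}

Write $\Phi=\Phi_{\hnu}$ and rescale $\Sigma_*$ so that $I\preceq\Sigma_*\preceq\kappa I$. The assumption reads $(1-\tau+\sigma)\Sigma_*\preceq\Phi(\Sigma_*)\preceq(1+\tau-\sigma)\Sigma_*$. In particular the points span $\R^d$, and all the iterates are positive definite.

The iterates satisfy
\begin{equation}\label{eq:box}
  \frac\sigma\kappa\Sigma_*\preceq\Sigma_j\preceq\frac2\sigma\Sigma_*.
\end{equation}
This is clear for $j=0$. For the induction step, use the monotonicity of $\Phi$ and the scalar bounds $h_\tau(\lambda)\leq1+\lambda/(1+\tau)$ and $1/h_\tau(\lambda)\leq1+(1-\tau)/\lambda$. They give
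\begin{equation*}
  \Sigma_{j+1}\preceq\Big(1+\frac2\sigma\cdot\frac{1+\tau-\sigma}{1+\tau}\Big)\Sigma_*\preceq\frac2\sigma\Sigma_*,\qquad
  \Sigma_{j+1}^{-1}\preceq\Big(\kappa+\frac\kappa\sigma\cdot\frac{1-\tau}{1-\tau+\sigma}\Big)\Sigma_*^{-1}\preceq\frac\kappa\sigma\Sigma_*^{-1}.
\end{equation*}
The last claim of the lemma follows from \eqref{eq:box}, and so does $\cond(\Sigma_j)\leq2\kappa^2/\sigma^2$.

Next, $\Sigma_{j+1}$ minimizes
\begin{equation*}
  \Sigma\mapsto\tr\big(\Sigma^{-1}\Phi(\Sigma_j)\big)+\log\det\Sigma+\tau\|\log\Sigma\|_1.
\end{equation*}
Indeed, by von Neumann's trace inequality the first term is at least $\sum_l\lambda_l(\Phi(\Sigma_j))/\lambda_l(\Sigma)$, with both spectra in decreasing order, and $h_\tau(\lambda)$ minimizes $y\mapsto\lambda/y+\log y+\tau|\log y|$. Let $r_i=w_{\Sigma_j}(x_i)/w_{\Sigma_{j+1}}(x_i)$. The first term equals $\frac dn\sum_ir_i$ at $\Sigma_{j+1}$ and $d$ at $\Sigma_j$. Comparing the values at these two matrices yields
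\begin{equation*}
  \JJ(\Sigma_{j+1})\leq\JJ(\Sigma_j)-\frac dn\sum_{i=1}^n(r_i-1-\log r_i).
\end{equation*}
All the summands are nonnegative, and one of them is at least $\sigma^2/4$ when \eqref{eq:stop} fails. Since $\JJ(I)=0$ and $\JJ(\Sigma_j)\geq-d\log\cond(\Sigma_j)$, this happens at most $4n\sigma^{-2}\log(2\kappa^2/\sigma^2)$ times. \qed

\section{Applications}\label{sec:applications}

\subsection{Forster Decompositions}

Assumption \ref{ass:existence} can be removed by passing to a subspace. For a subspace $V$ of positive measure, let $\mu_V$ be $\mu$ conditioned on $V$. Its Forster transforms are understood in the Euclidean space $V$, with $\dim V$ in place of $d$.

\begin{theorem}\label{thm:subspace}
Let $\mu$ be any probability measure on $\R^d\setminus\{0\}$, $\eps\in(0,1/4]$ and $\delta\in(0,1/2]$. There is an estimator, with a sample size of the order \eqref{eq:total}, that returns with probability at least $1-\delta$ a subspace $V\neq\{0\}$ such that $\mu(V)\geq(1-\eps)\dim V/d$, together with an $\eps$-Forster transform of $\mu_V$.
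\end{theorem}

The subspace is selected by the same halving principle, with the codimension in the role of the rank. Two lemmas are needed, and both are proved in Appendix \ref{app:subspace}. The first is a version of the classical Harder--Narasimhan argument.

\begin{lemma}\label{lem:existence}
Let $\nu$ be a finite measure on $V\setminus\{0\}$ and let $0<a\leq b$. Assume that $\nu(W)\leq b\dim W$ and $\nu(V\setminus W)\geq a(\dim V-\dim W)$ for all subspaces $W\subseteq V$. Then, for every $\eta>0$, some invertible $A:V\to V$ satisfies $(a-\eta)I\preceq\int u_Au_A^T\,d\nu\preceq(b+\eta)I$.
\end{lemma}

\begin{lemma}\label{lem:counts}
Fix a Borel set $B$, a subspace $V$, $\rho\in[1/d,1]$ and $\sigma,\delta\in(0,1/2]$. Write $c(W)=\dim V-\dim W$. If $n\geq 2$ and $n\geq Cd\sigma^{-2}(\log(2d)\log n+\log(1/\delta))$, then the following statements hold with probability at least $1-\delta$.
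\begin{enumerate}
\item[(a)] $|\hmu(B)-\mu(B)|\leq\frac\sigma2(\mu(B)+\frac1d)$.
\item[(b)] $\mu(W)\geq(1-\frac\sigma2)\hmu(W)-\frac{\sigma}{2d}\dim W$ for every subspace $W$ spanned by sample points.
\item[(c)] $\mu(V\setminus W)\leq\hmu(V\setminus W)+\sigma\rho\,c(W)$ for every subspace $W\subseteq V$ such that $\hmu(V\setminus W)\leq\rho\,c(W)$ and $\hmu(W\setminus W')\geq\frac\rho2(\dim W-\dim W')$ for all subspaces $W'\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:subspace}]
Let $T=\lfloor\log_2d\rfloor+1$ and $\sigma=\eps/(50T)$. Use $T+1$ independent batches of the size \eqref{eq:batch}. Lemma \ref{lem:counts} is applied at most twice to each batch, conditionally on the previous ones. All these applications succeed with probability at least $1-\delta/3$, which is assumed below. The empirical measure of the current batch is written $\hmu$.

\emph{Initialization.} Let $V_0\neq\{0\}$ maximize $\hmu(W)/\dim W$, and let $\rho\in[1/d,1]$ be the maximum. Let $\rho_*\geq1/d$ be the maximum of $\mu(W)/\dim W$. It is attained, because $W\mapsto\mu(W)$ is upper semicontinuous on each Grassmannian. Statement (a), applied to a maximizer, gives $\rho\geq(1-\sigma)\rho_*$. Hence
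\begin{equation}\label{eq:upper}
  \mu(W)\leq(1+2\sigma)\rho\dim W\quad\text{for all subspaces }W.
\end{equation}
The subspace $V_0$ is spanned by sample points, so (b) gives $\mu(V_0)\geq(1-\sigma)\rho\dim V_0$.

\emph{Rounds.} Let $\rho_t=(1-6t\sigma)\rho$, which is at least $\rho/2$ for $t\leq T$. In round $t=1,\dots,T$, let $V_t$ maximize $\hmu(W)-\rho_t\dim W$ over the subspaces $W\subseteq V_{t-1}$.

By induction, $V_t\neq\{0\}$ and $\mu(V_t)\geq(\rho_t-\sigma\rho)\dim V_t$. Indeed, (a) gives
\begin{equation*}
  \hmu(V_{t-1})\geq(\rho_{t-1}-2\sigma\rho)\dim V_{t-1}>\rho_t\dim V_{t-1}.
\end{equation*}
The maximum is thus positive, so $V_t\neq\{0\}$ and $\hmu(V_t)\geq\rho_t\dim V_t$. A maximizer is spanned by sample points, and (b) completes the induction.

Define
\begin{equation*}
  \Delta_t=\max_{W\subseteq V_t}\big\{\rho_t(\dim V_t-\dim W)-\mu(V_t\setminus W)\big\}.
\end{equation*}
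The initialization gives $\Delta_0\leq3\sigma\rho d$. It is now shown that $\Delta_t\leq\Delta_{t-1}/2$. For $W\subseteq V_{t-1}$, let $c(W)$ be its codimension in $V_{t-1}$ and let $f(W)=\rho_tc(W)-\mu(V_{t-1}\setminus W)$. Let $\widehat f$ be the empirical version of $f$, which is maximized by $V_t$. Let $W^\circ$ maximize $f$. By definition of $\Delta_{t-1}$,
\begin{equation}\label{eq:growth}
  f(W)\leq\Delta_{t-1}-6\sigma\rho\,c(W).
\end{equation}
Since $f(W^\circ)\geq0$, this gives $\sigma\rho\,c(W^\circ)\leq\Delta_{t-1}/6$. It also follows from $f(W^\circ)\geq0$ that $\mu(V_{t-1}\setminus W^\circ)\leq\rho\,c(W^\circ)$, so (a) gives $\widehat f(W^\circ)\geq f(W^\circ)-\sigma\rho\,c(W^\circ)$. This last inequality is trivial when $c(W^\circ)=0$.

By optimality, $V_t$ satisfies the two conditions in (c). Thus
\begin{equation*}
  f(V_t)\geq\widehat f(V_t)-\sigma\rho\,c(V_t)\geq-\sigma\rho\,c(V_t),
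\end{equation*}
and \eqref{eq:growth} gives $\sigma\rho\,c(V_t)\leq\Delta_{t-1}/5$. Using $\widehat f(V_t)\geq\widehat f(W^\circ)$,
\begin{equation*}
  \Delta_t\leq f(W^\circ)-f(V_t)\leq\sigma\rho\big(c(W^\circ)+c(V_t)\big)\leq\Delta_{t-1}/2.
\end{equation*}

\emph{Transform.} Let $V=V_T$. Since $\Delta_T\leq3\sigma\rho$, and by \eqref{eq:upper}, the restriction of $\mu$ to $V$ satisfies the assumptions of Lemma \ref{lem:existence} with $a=(1-9T\sigma)\rho$ and $b=(1+2\sigma)\rho$. In particular $\mu(V)/\dim V\in[a,b]$, which gives the bound on $\mu(V)$. As $b/a\leq1+\eps/4$, the measure $\mu_V$ has an $(\eps/2)$-Forster transform.

Apply Theorem \ref{thm:main} to $\mu_V$ with $\alpha=\eps/2$, accuracy $\eps/2$ and confidence parameter $\delta/3$. Let $N_V$ be the number of samples it requires. Among $\lceil4dN_V/\dim V\rceil$ new samples of $\mu$, at least $N_V$ fall in $V$, except with probability at most $e^{-N_V/4}\leq\delta/3$. This number of samples is of the order \eqref{eq:total}.
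\end{proof}

\subsection{Margins}

Theorem \ref{thm:subspace} provides a margin for all hyperplanes at once, from a nearly linear number of unlabeled samples.

\begin{corollary}
For every $\mu$, from $O(d\log^7(2d))$ samples one can find, with probability at least $0.99$, a subspace $V\neq\{0\}$ and an invertible $A:V\to V$ such that
\begin{equation*}
  \mu\Big(\Big\{x\in V:|\langle v,u_A(x)\rangle|\geq\frac1{2\sqrt{\dim V}}\Big\}\Big)\geq\frac{3}{8d}\quad\text{for every unit vector }v\in V.
\end{equation*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:subspace} with $\eps=1/4$, and let $D=\dim V$. Under $\mu_V$, the variable $\langle v,u_A(x)\rangle^2$ lies in $[0,1]$ and has mean at least $3/(4D)$. It is therefore at least $1/(4D)$ with probability at least $1/(2D)$. Finally, $\mu(V)\geq3D/(4d)$.
\end{proof}

\subsection{Large Point Sets}

Let $\mu$ be uniform on a finite set that has an exact transform $A_*$. By Theorem \ref{thm:main}, an $\eps$-Forster transform of the whole set is found, with probability at least $0.99$, by reading $O(d\Lambda^7/\eps^2)$ random points. The number of operations is polynomial in $d$, $1/\eps$ and $\log\cond(A_*)$, and does not otherwise depend on the size of the set. Alternatively, by Corollary \ref{cor:plugin}, any solver can be run as a black box on $O(d^2\Lambda^4/\eps^2)$ random points. This includes the strongly polynomial algorithms of \citet{dtk} and \citet{dadush}. Any $\eps$-Forster transform that it returns is a $2\eps$-Forster transform of the whole set.

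\section{Discussion}

Up to logarithmic factors, finding a Forster transform takes no more samples than testing a given one. This holds for every measure that has a transform, even when the transform itself cannot be estimated. The argument replaces closeness in norm, which fails, by closeness in rank, which the penalty enforces.

Two questions are not settled here. First, a factor of order $\Lambda^7/\log d$ separates Theorem \ref{thm:main} from Proposition \ref{prop:lower}. It comes from the rounds, the subsample and the covering arguments, and it is not known whether $d\log d/\eps^2$ samples suffice. Second, Proposition \ref{prop:plugin} concerns approximate transforms of the sample and says nothing about the exact one. For Tyler's estimator itself, Corollary \ref{cor:plugin} gives a nearly quadratic bound, and a nearly linear one remains possible.

\appendix

\section{Proofs of the Lower Bounds}\label{app:lower}

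\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $m=\lfloor d/2\rfloor$. Split $\R^d$ into $m$ orthogonal planes and, if $d$ is odd, one line. Choose three pairwise non-collinear points in each plane. Let $\mu_0$ give mass $2/d$ to each plane, uniformly on its three points, and mass $1/d$ to a point of the remaining line if there is one. For $j=1,\dots,m$, let $\mu_j$ be obtained from $\mu_0$ by changing the proportions in the $j$-th plane to $(\frac13+2\eps,\frac13-\eps,\frac13-\eps)$. All proportions are below $1/2$. By \eqref{eq:stable} applied in each plane, $\mu_j$ has an exact block diagonal transform.

No matrix $A$ is an $\eps$-Forster transform of both $\mu_j$ and $\mu_{j'}$ when $j\neq j'$. Suppose otherwise, and let $u_1,u_2,u_3$ be the images by $u_A$ of the points of the $j$-th plane. This plane contributes $B=\frac23\sum_iu_iu_i^T$ to $M_{\mu_{j'}}(A)$, and $B'=(1-3\eps)B+6\eps u_1u_1^T$ to $M_{\mu_j}(A)$. The matrix $B$ is supported on a plane, has trace $2$, and satisfies $B\preceq(1+\eps)I$. Thus $u_1^TBu_1\geq1-\eps$. It follows that $u_1^TB'u_1\geq1+2\eps$, which contradicts $B'\preceq(1+\eps)I$.

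The estimator therefore identifies $j$ with probability at least $2/3$. On the other hand, $\mathrm{KL}(\mu_j\|\mu_0)\leq\chi^2(\mu_j\|\mu_0)=36\eps^2/d$. Fano's inequality gives $\frac23\log m\leq36n\eps^2/d+\log2$. Since $m\geq4$, one has $\log2\leq\frac12\log m$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plugin}]
Let $m=d-1$ and let $v_0,\dots,v_m$ be the canonical basis. For $l=1,\dots,m$, let $\mu$ give mass $(m-1)/(dm)$ to $v_l$, and mass $1/(dm)$ to each of $v_l+v_0$ and $v_l-v_0$. Then $M_\mu(I)=I$.

Let $N_l^0$ and $N_l^\pm$ count the samples equal to $v_l$ and to $v_l\pm v_0$. Let $N_l=N_l^++N_l^-$. Its mean is $\omega=2n/(dm)$, which lies in $[1,(32\eps)^{-2}]$. Group the indices $1,\dots,m$ in pairs. In each pair, set $\varsigma_l=1$ for an index with the smaller $N_l$, and $\varsigma_l=-1$ for the other one. For $\theta\in[0,1/4]$, let
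\begin{equation*}
  \varphi_l=\frac{1+3\eps}{2}+\theta\varsigma_l\in(0,1),\qquad A=\mathrm{diag}\Big(1,\sqrt{\varphi_1^{-1}-1},\dots,\sqrt{\varphi_m^{-1}-1}\Big).
\end{equation*}
Then $u_A(v_l\pm v_0)=\sqrt{1-\varphi_l}\,v_l\pm\sqrt{\varphi_l}\,v_0$. Hence $M_\mu(A)_{00}=\frac2m\sum_l\varphi_l=1+3\eps$, and $A$ is not a $2\eps$-Forster transform of $\mu$. It remains to choose $\theta$ such that $\widehat M=M_{\hmu}(A)$ is within $\eps$ of $I$. Every event below has a probability that tends to $1$ as $d\to\infty$, uniformly in $\eps$.

\emph{The entry $(0,0)$.} Let $Y$ be the sum of $|N_l-N_{l'}|$ over the pairs. Then
\begin{equation*}
  \widehat M_{00}=(1+3\eps)\frac d{2n}\sum_lN_l-\theta\frac dnY.
\end{equation*}
The variable $\frac d{2n}\sum_lN_l$ has mean $1$ and variance at most $d/(2n)=O(\eps^2/d)$, so the first term lies in $[1+2\eps,1+4\eps]$. A difference $N_l-N_{l'}$ has second moment $2\omega$ and fourth moment at most $14\omega^2$. H\"older's inequality gives $\E|N_l-N_{l'}|\geq\frac34\sqrt\omega$, so that $\E Y\geq\frac38m\sqrt\omega$. Removing one sample changes $Y$ by at most $1$, and only when this sample has the form $v_l\pm v_0$. The Efron--Stein inequality thus gives $\mathrm{Var}(Y)\leq m\omega$. Therefore $Y\geq m\sqrt\omega/4$, and $\frac dnY\geq1/(2\sqrt\omega)\geq16\eps$. Some $\theta\in[0,1/4]$ then gives $\widehat M_{00}=1$.

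\emph{The other diagonal entries.} The entry $\widehat M_{ll}$ lies between $\frac dnN_l^0$ and $\frac dn(N_l^0+N_l)$. These variables have means $1\mp1/m$, and $1/m\leq\eps/4$. By Bernstein's inequality and a union bound, they all deviate from their means by $O(\eps\sqrt{\log d/d})\leq\eps/4$.

\emph{The off-diagonal entries.} They vanish outside the row and the column $0$, so the off-diagonal part of $\widehat M$ has squared norm $\sum_{l\geq1}\widehat M_{0l}^2\leq(\frac d{2n})^2\sum_l(N_l^+-N_l^-)^2$. The last quantity has mean $d/(2n)=O(\eps^2/d)$, and is thus at most $\eps^2/4$.

Altogether, $\|\widehat M-I\|\leq\eps$.
\end{proof}

\section{Additional Proofs for Applications}\label{app:subspace}

\begin{proof}[Proof of Lemma \ref{lem:existence}]
The proof is by induction on $D=\dim V$. Note that $\nu(V)/D\in[a,b]$. If every proper nonzero subspace satisfies $\nu(W)/\dim W<\nu(V)/D$, then \eqref{eq:stable} provides $A$ with $\int u_Au_A^T\,d\nu=\frac{\nu(V)}{D}I$. This covers $D=1$.

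Otherwise, some proper nonzero subspace $W$ attains the maximum $\rho\in[a,b]$ of the ratio $\nu(W)/\dim W$ over all nonzero subspaces. Let $\nu_1$ be the restriction of $\nu$ to $W$. Let $\nu_2$ be the image, by the orthogonal projection on $W^\perp$, of the restriction of $\nu$ to $V\setminus W$. For subspaces $W'\subseteq W\subseteq W''$, the maximality of $\rho$ gives
\begin{equation*}
  \nu(W\setminus W')\geq\rho(\dim W-\dim W'),\qquad\nu(W''\setminus W)\leq\rho(\dim W''-\dim W).
\end{equation*}
Together with the assumptions on $\nu$, these bounds show that $\nu_1$ and $\nu_2$ satisfy the assumptions of the lemma with the same $a$ and $b$. Let $A_1$ and $A_2$ be given by the induction hypothesis with $\eta/2$, and let $A=A_1\oplus sA_2$. As $s\to\infty$, dominated convergence shows that $\int u_Au_A^T\,d\nu$ tends to the block diagonal matrix with blocks $\int u_{A_i}u_{A_i}^T\,d\nu_i$. A large enough $s$ gives the result.
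\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:counts}]
Let $\widehat p$ be the empirical frequency, over $N$ trials, of an event of probability $p$. Bernstein's inequality implies that, for $\gamma\in(0,1]$ and $y>0$,
\begin{equation}\label{eq:binomial}
  |\widehat p-p|\leq\gamma\min(p,\widehat p)+\frac{Cy}{\gamma N}
\end{equation}
with probability at least $1-2e^{-y}$. Each of the three statements is shown to fail with probability at most $\delta/3$. Statement (a) is immediate from \eqref{eq:binomial}.

For (b), fix $j\leq d$ indices and let $W$ be the span of the corresponding points. Apply \eqref{eq:binomial} to the other $n-j$ points, with $\gamma=\sigma/2$ and $y=j\log n+\log(6d/\delta)$. This gives
\begin{equation*}
  \mu(W)\geq\Big(1-\frac\sigma2\Big)\hmu(W)-\frac jn-\frac{Cy}{\sigma n}\geq\Big(1-\frac\sigma2\Big)\hmu(W)-\frac{\sigma j}{2d}.
\end{equation*}
A union bound over $j$ and over the sets of indices concludes, since a subspace spanned by sample points is spanned by $\dim W$ of them.

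For (c), let $m=\lceil2\rho^{-1}\log(4d)\rceil$ and draw $m$ indices uniformly from $\{1,\dots,n\}$, with replacement. For an integer $c\geq1$, let $\mathcal W_c$ be the family of subspaces obtained by deleting at most $12c\log(4d)$ draws and taking the span of the other drawn points that lie in $V$. As $m<n$, this family has at most $n^{12c\log(4d)}$ elements.

Fix the sample and a subspace $W$ as in (c), with $c=c(W)\geq1$. The case $c=0$ is trivial. Let $W'$ be the span of the points of $W$ drawn so far. The next draw enlarges $W'$ with probability $\hmu(W\setminus W')\geq\frac\rho2(\dim W-\dim W')$. After $m$ draws, the expectation of $\dim W-\dim W'$ is thus at most $d(1-\rho/2)^m\leq1/4$. Moreover, the expected number of draws in $V\setminus W$ is at most $m\rho c\leq3c\log(4d)$. By Markov's inequality, $W\in\mathcal W_c$ with probability at least $1/2$.

It is therefore enough to show that, with probability at least $1-\delta/6$, one has $\mu(V\setminus W)\leq\hmu(V\setminus W)+\sigma\rho c$ for all $1\leq c\leq d$ and all $W\in\mathcal W_c$ with $\hmu(V\setminus W)\leq\rho c$. Condition on the drawn indices and points. The $N\geq n-m$ other points are independent with law $\mu$, and $n/N\leq1+\sigma/4$. Apply \eqref{eq:binomial} to these points with $\gamma=\sigma/4$ and $y=12c\log(4d)\log n+\log(12d/\delta)$, and take a union bound. This gives
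\begin{equation*}
  \mu(V\setminus W)\leq\Big(1+\frac\sigma4\Big)^2\hmu(V\setminus W)+\frac{\sigma c}{4d}\leq\hmu(V\setminus W)+\sigma\rho c,
\end{equation*}
where the last inequality uses $\hmu(V\setminus W)\leq\rho c$ and $\rho\geq1/d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barthe(1998)]{barthe}
F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Inventiones Mathematicae}, 134, 1998.

\bibitem[Dadush and Ramachandran(2024)]{dadush}
D.~Dadush and A.~Ramachandran. Strongly polynomial frame scaling to high precision. In \emph{SODA}, 2024.

\bibitem[Diakonikolas et~al.(2021)]{dkt}
I.~Diakonikolas, D.~M. Kane, and C.~Tzamos. Forster decomposition and learning halfspaces with noise. In \emph{NeurIPS}, 2021. arXiv:2107.05582.

\bibitem[Diakonikolas et~al.(2023)]{dtk}
I.~Diakonikolas, C.~Tzamos, and D.~M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. In \emph{STOC}, 2023. arXiv:2212.03008.

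\bibitem[D\"umbgen et~al.(2015)]{dumbgen}
L.~D\"umbgen, M.~Pauly, and T.~Schweizer. M-functionals of multivariate scatter. \emph{Statistics Surveys}, 9, 2015.

\bibitem[Forster(2002)]{forster}
J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[Franks and Moitra(2020)]{franks}
C.~Franks and A.~Moitra. Rigorous guarantees for Tyler's M-estimator via quantum expansion. In \emph{COLT}, 2020. arXiv:2002.00071.

\bibitem[Gross(2011)]{gross}
D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Transactions on Information Theory}, 57, 2011.

\bibitem[Hamilton and Moitra(2019)]{hamilton}
L.~Hamilton and A.~Moitra. The Paulsen problem made simple. In \emph{ITCS}, 2019.

\bibitem[Hardt and Moitra(2013)]{hardt}
M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery. In \emph{COLT}, 2013.

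\bibitem[Hopkins et~al.(2020)]{hklm}
M.~Hopkins, D.~M. Kane, S.~Lovett, and G.~Mahajan. Point location and active learning: Learning halfspaces almost optimally. In \emph{FOCS}, 2020.

\bibitem[Huang(2018)]{huang}
D.~Huang. A generalized Lieb's theorem and its applications to spectrum estimates for a sum of random matrices. arXiv:1808.05550, 2018.

\bibitem[Jambulapati et~al.(2025)]{jlt}
A.~Jambulapati, J.~Li, and K.~Tian. Radial isotropic position via an implicit Newton's method. arXiv:2504.05687, 2025.

\bibitem[Karger(1998)]{karger}
D.~R. Karger. Random sampling and greedy sparsification for matroid optimization problems. \emph{Mathematical Programming}, 82, 1998.

\bibitem[Kent and Tyler(1988)]{kent}
J.~T. Kent and D.~E. Tyler. Maximum likelihood estimation for the wrapped Cauchy distribution. \emph{Journal of Applied Statistics}, 15, 1988.

\bibitem[Lau and Ramachandran(2025)]{lau}
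L.~C. Lau and A.~Ramachandran. Optimal bounds for Tyler's M-estimator for elliptical distributions. arXiv:2510.13751, 2025.

\bibitem[Liang et~al.(2015)]{liang}
T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem[Littlestone and Warmuth(1986)]{littlestone}
N.~Littlestone and M.~K. Warmuth. Relating data compression and learnability. Technical report, University of California, Santa Cruz, 1986.

\bibitem[Matou\v{s}ek(2002)]{matousek}
J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem[Powers and St{\o}rmer(1970)]{powers}
R.~T. Powers and E.~St{\o}rmer. Free states of the canonical anticommutation relations. \emph{Communications in Mathematical Physics}, 16, 1970.

\bibitem[Romanov et~al.(2022)]{romanov}
E.~Romanov, G.~Kur, and B.~Nadler. Tyler's and Maronna's M-estimators: Non-asymptotic concentration results. arXiv:2206.10167, 2022.

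\bibitem[Tropp(2012)]{tropp}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12, 2012.

\bibitem[Tyler(1987)]{tyler}
D.~E. Tyler. A distribution-free M-estimator of multivariate scatter. \emph{The Annals of Statistics}, 15, 1987.

\bibitem[Tyler and Yi(2019)]{tyleryi}
D.~E. Tyler and M.~Yi. Shrinking the sample covariance matrix using convex penalties on the matrix-log transformation. arXiv:1903.08281, 2019.

\bibitem[Yi and Tyler(2026)]{yityler}
M.~Yi and D.~E. Tyler. Robust regularized covariance matrix estimation: Well-posedness and convergent algorithm. arXiv:2603.27487, 2026.

\bibitem[Zhang(2002)]{zhang}
T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{Journal of Machine Learning Research}, 2, 2002.

\end{thebibliography}

\end{document}
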